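\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sequences}{2^{\N}}
\newcommand{\words}{2^{<\N}}
\newcommand{\uh}{\mathbin{\upharpoonright}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof that probabilistic gamblers beat deterministic ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How elaborate must a probabilistic gambler be to win on a sequence that
defeats every deterministic one? Bienvenu, Delle Rose and Steifer proved
that some partial computably random sequence is not almost everywhere
computably random, using a generic martingale supplied by a probabilistic
forcing theorem. We give a short, self-contained proof with an explicit
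gambler. For each program she lists positions such that the program halts
on all of them except possibly the last, and she uses her coin only to
choose a residue class in this list. Her winnings on a computable sequence
then obey a lower bound which does not depend on the coin, and the only
probabilistic step is one union bound.
\end{abstract}

\section{Introduction}

Does it help a gambler to toss a private coin? Suppose that she bets at fair
odds on the successive bits of a fixed infinite sequence~$X$, hoping to make
her capital unbounded. Some sequences resist every deterministic algorithm
she might follow. Since her coin knows nothing about~$X$, one would expect
them to resist probabilistic algorithms too. This is so for gamblers who,
with probability~$1$, never get stuck in an endless computation, the setting
of Buss and Minnes~\cite{BM}. But Bienvenu, Delle Rose and
Steifer~\cite{BDS} showed that a gambler who accepts some risk of getting
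stuck can win where all deterministic gamblers fail.

In this paper we prove their theorem directly from the definitions. We build
a gambler who gets rich on every computable sequence at a pace that is
guaranteed in advance, provided only that she does not get stuck. A finite
extension argument then turns this guarantee into success on a sequence that
defeats all deterministic gamblers.

\subsection{Notation}

We write $\words$ for the set of binary strings, $\epsilon$ for the empty
string, and $\sequences$ for the set of infinite binary sequences, which
carries the fair-coin measure~$\mu$. The length of~$\sigma$ is $|\sigma|$,
its \emph{children} are $\sigma0$ and $\sigma1$, and $\preceq$ is the prefix
relation. Positions are numbered from~$0$, so the prefix of~$X$ of
length~$n$ is $X\uh n=X(0)\cdots X(n-1)$.

\subsection{Algorithmic randomness}

A betting strategy is described by the capital it holds after each string.

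\begin{definition}
A \emph{partial martingale} is a partial function
$d\colon\words\to\mathbb{R}^{>0}$ such that, whenever $d$ is defined at a
child of~$\sigma$, it is defined at~$\sigma$ and at both children, and
\[
d(\sigma0)+d(\sigma1)=2d(\sigma).
\]
It \emph{succeeds} on~$X$ if it is defined and unbounded on the prefixes
of~$X$.
\end{definition}

We call $d$ \emph{partial computable} if some algorithm, run on~$\sigma$,
approximates $d(\sigma)$ to every precision exactly when $\sigma$ is in the
domain of~$d$. There are countably many such martingales. A sequence on
which none of them succeeds is \emph{partial computably random}.

\subsection{Probabilistic martingales}

The gambler's coin tosses are modelled by an oracle $Y\in\sequences$ with
distribution~$\mu$. An \emph{oracle martingale} is a Turing functional~$d$
such that $d^Y$ is a partial martingale for every~$Y$.

\begin{definition}[\cite{BDS}]
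A sequence $X$ is \emph{a.e.\ computably random} if every oracle
martingale~$d$ satisfies
\[
\mu\{Y : d^Y\text{ is total and succeeds on }X\}=0.
\]
It is \emph{a.e.\ partial computably random} if the same holds with the
requirement of totality removed.
\end{definition}

The result we reprove is the following.

\begin{theorem}[Bienvenu, Delle Rose, Steifer~\cite{BDS}]\label{thm:main}
Some partial computably random sequence is not a.e.\ computably random, and
therefore not a.e.\ partial computably random.
\end{theorem}

Let us compare our argument with that of~\cite{BDS}, the only earlier proof
we know. That proof invokes the theorem of Bienvenu and Patey~\cite{BP} that
generics for any computable order can be produced with positive probability,
applies it to an order of finite martingales, and shows by a density
argument that a generic martingale wins on every computable sequence. The
time it takes to win depends on the oracle, so a second measure argument is
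used to fix deadlines that enough oracles meet. These deadlines then control
a diagonalization against rational-valued martingales. We keep the general
plan, which is to assemble~$X$ from long computable stretches. But one
explicit martingale replaces the forcing theorem, the order and the density
argument, and its guaranteed pace makes the second measure argument
unnecessary. We also need no reduction to rational-valued martingales.

Two further ingredients are inherited. The diagonalization in
Sections~\ref{sec:finite} and~\ref{sec:all} is a version of the standard
construction of a partial computably random sequence; see~\cite{Nies}
and~\cite[Section~3]{BDS}. The idea of taking a risk on a random member of a
list in which only the last member can be fatal is the core of the
`fireworks' method, which goes back to Kurtz~\cite{Kurtz}. Our checkpoints
are essentially the inputs tested in G\'acs's probabilistic construction of
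a function with no computable upper bound, as presented by Rumyantsev and
Shen~\cite[Section~2]{RS}. What we add is to use them directly as betting
positions and to bet on a whole residue class of them. This is what makes
the winnings independent of the coin.

There are related results for a single oracle of hyperimmune degree. Such an
oracle can cover the computable sequences by an effective null
set~\cite{KST}. Relative to it, some computably random sequence is not
Schnorr random~\cite{BN}, and Kjos-Hanssen~\cite{KH} recently strengthened
this to a Kolmogorov--Loveland random sequence. There the sequence depends
on the oracle, whereas Theorem~\ref{thm:main} asks for one sequence that
works for a set of oracles of positive measure. None of the cited results is
used below.

\section{The main construction}

We first show that a function which is unbounded along every computable
sequence is also unbounded along some partial computably random one. We then
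describe our gambler, and apply this fact to her guaranteed capital.

\subsection{Defeating finitely many martingales}\label{sec:finite}

In this subsection and the next, an undefined term in a sum of partial
martingales counts as~$0$. A finite sum~$M$ of partial martingales is then
defined everywhere and satisfies
\begin{equation}\label{eq:super}
M(\sigma0)+M(\sigma1)\le 2M(\sigma).
\end{equation}

\begin{lemma}\label{lem:finite}
Let $M$ be a finite sum of partial computable martingales, and suppose
$M(\sigma)<1$. Then $\sigma$ is a prefix of a computable sequence~$A$ with
$M(A\uh n)<1$ for all $n\ge|\sigma|$.
\end{lemma}

\begin{proof}
Call a string $\tau\succeq\sigma$ \emph{safe} if $M(\rho)<1$ whenever
$\sigma\preceq\rho\preceq\tau$. Thus $\sigma$ is safe, and
by~\eqref{eq:super} every safe string has a safe child. Fix a safe~$\tau$ at
which as few terms of~$M$ as possible are defined. The terms undefined
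at~$\tau$ stay undefined on its extensions, so by minimality the remaining
terms are defined at every safe extension of~$\tau$.

Given a safe $\rho\succeq\tau$, the remaining terms are defined at a safe
child of~$\rho$, hence at both children. By evaluating just these terms we
can approximate $M(\rho0)$ and $M(\rho1)$ until one of them is seen to be
less than~$1$, and so find a safe child of~$\rho$. Iterating from~$\tau$
computes the required~$A$.
\end{proof}

\subsection{Defeating all partial computable martingales}\label{sec:all}

We now bring in the martingales one at a time, following a computable
sequence in between for as long as we please.

\begin{lemma}\label{lem:all}
Let $f\colon\words\to[0,\infty)$ be any function which is unbounded on the
prefixes of each computable sequence. Then $f$ is unbounded on the prefixes
of some partial computably random sequence.
\end{lemma}

\begin{proof}
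List the partial computable martingales as $m_1,m_2,\dots$, and start with
$\sigma_0=\epsilon$ and $M_0=0$. At stage $k\ge1$ we have
$M_{k-1}(\sigma_{k-1})<1$. Take a rational $q_k>0$ so small that
$M_k=M_{k-1}+q_km_k$ is still less than~$1$ at~$\sigma_{k-1}$. Let $A$ be
the computable sequence given by Lemma~\ref{lem:finite} for $M_k$
and~$\sigma_{k-1}$, and let $\sigma_k$ be a prefix of~$A$, longer
than~$\sigma_{k-1}$, with $f(\sigma_k)\ge k$. Then $M_k(\sigma_k)<1$ and the
construction continues.

Let $X=\bigcup_k\sigma_k$. Clearly $f$ is unbounded on the prefixes of~$X$.
Given $k$ and $n\ge|\sigma_{k-1}|$, choose $l\ge k$ with
$|\sigma_{l-1}|\le n<|\sigma_l|$. Then
\[
q_km_k(X\uh n)\le M_l(X\uh n)<1,
\]
so $m_k$ does not succeed on~$X$.
\end{proof}

\subsection{Checkpoints}\label{sec:check}

Let $\varphi_2,\varphi_3,\dots$ be an effective list of all partial
computable functions from $\N$ to $\{0,1\}$. Our gambler would like to bet
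that the bit at position~$n$ is~$\varphi_e(n)$, but she gets stuck if this
computation diverges. She therefore restricts attention to the following
positions, defined by recursion on~$n$.

\begin{definition}
A number $n\ge e$ is an \emph{$e$-checkpoint} if, for every $e$-checkpoint
$m<n$, the computation of $\varphi_e(m)$ halts within $n$ steps.
\end{definition}

This property is decidable from $e$ and~$n$. By definition, $\varphi_e$
halts on every $e$-checkpoint except the last one, if there is a last one.
If $\varphi_e$ is total then there are infinitely many $e$-checkpoints,
since otherwise every sufficiently large~$n$ would meet the definition.

\begin{lemma}\label{lem:gambler}
There is an oracle martingale~$d$ such that the set
$\G=\{Y: d^Y\text{ is total}\}$ has measure at least~$1/2$ and, for every
computable sequence~$A$,
\[
\lim_{n\to\infty}\ \inf_{Y\in\G}d^Y(A\uh n)=\infty.
\]
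\end{lemma}

\begin{proof}
Number the $e$-checkpoints $0,1,2,\dots$ in increasing order, and read
$Y\uh e$ as an integer in $[0,2^e)$ written in binary. Say that $Y$
\emph{selects} the $e$-checkpoints whose number is congruent to this integer
modulo~$2^e$.

For each $e\ge2$ the gambler opens an account $d^Y_e$ with initial
capital~$2^{-e}$. At each selected $e$-checkpoint~$n$, she computes
$\varphi_e(n)$ and stakes the whole account on this being the bit at
position~$n$, so that the account is doubled or emptied. At other positions
the account does not bet. Put
\[
d^Y(\sigma)=\sum_{e\ge2}d^Y_e(\sigma),
\]
with the understanding that $d^Y(\sigma)$ is undefined if one of the
computations required at a position below~$|\sigma|$ diverges. The accounts
with $e\ge|\sigma|$ have not yet bet, so they still hold~$2^{-e}$. Hence
$d^Y(\sigma)$, when defined, is positive and is computed from $Y$
and~$\sigma$ by evaluating finitely many accounts. All bets are fair, and
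the domain of~$d^Y$ consists of all strings or of all strings up to some
length. So $d$ is an oracle martingale.

The martingale $d^Y$ is total unless, for some~$e$, there is a last
$e$-checkpoint and $Y$ selects it. Any given $e$-checkpoint is selected with
probability~$2^{-e}$, so
\[
\mu(\G)\ge1-\sum_{e\ge2}2^{-e}=\frac12.
\]

Finally, let $A=\varphi_e$ be a computable sequence, so that there are
infinitely many $e$-checkpoints. \emph{Every} oracle selects exactly $k$ of
the first $k2^e$ of them, and account~$e$ wins all its bets on~$A$. As soon
as $n$ exceeds these $k2^e$ checkpoints, we therefore have
$d^Y(A\uh n)\ge2^{k-e}$ for all $Y\in\G$.
\end{proof}

It remains to put the two halves together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d$ and~$\G$ from Lemma~\ref{lem:gambler}, and apply
Lemma~\ref{lem:all} to
\[
f(\sigma)=\inf_{Y\in\G}d^Y(\sigma).
\]
We obtain a partial computably random sequence~$X$ on whose prefixes $f$ is
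unbounded. For every $Y\in\G$, the martingale $d^Y$ is total and is at
least~$f$, so it succeeds on~$X$. Since $\mu(\G)\ge1/2$, the sequence~$X$ is
neither a.e.\ computably random nor a.e.\ partial computably random.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BN}
Benjam\'{\i}n Bedregal and Andr\'e Nies.
\newblock Lowness properties of reals and hyper-immunity.
\newblock {\em Electronic Notes in Theoretical Computer Science}, 84, 2003.

\bibitem{BDS}
Laurent Bienvenu, Valentino Delle~Rose, and Tomasz Steifer.
\newblock Probabilistic vs deterministic gamblers.
\newblock In {\em STACS 2022}, volume 219 of {\em LIPIcs}, pages
  11:1--11:13, 2022. arXiv:2112.04460.

\bibitem{BP}
Laurent Bienvenu and Ludovic Patey.
\newblock Diagonally non-computable functions and fireworks.
\newblock {\em Information and Computation}, 253:64--77, 2017.

\bibitem{BM}
Sam Buss and Mia Minnes.
\newblock Probabilistic algorithmic randomness.
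\newblock {\em Journal of Symbolic Logic}, 78(2):579--601, 2013.

\bibitem{KH}
Bj{\o}rn Kjos-Hanssen.
\newblock Base dependence and lowness for Kolmogorov--Loveland randomness.
\newblock arXiv:2611.39150, 2026.

\bibitem{KST}
Bj{\o}rn Kjos-Hanssen, Frank Stephan, and Sebastiaan Terwijn.
\newblock Covering the recursive sets.
\newblock In {\em Evolving Computability (CiE 2015)}. Springer, 2015.

\bibitem{Kurtz}
Stuart Kurtz.
\newblock {\em Randomness and Genericity in the Degrees of Unsolvability}.
\newblock PhD thesis, University of Illinois at Urbana--Champaign, 1981.

\bibitem{Nies}
Andr\'e Nies.
\newblock {\em Computability and Randomness}.
\newblock Oxford University Press, 2009.

\bibitem{RS}
Andrei Rumyantsev and Alexander Shen.
\newblock Probabilistic constructions of computable objects and a computable
  version of Lov\'asz local lemma.
\newblock {\em Fundamenta Informaticae}, 132(1):1--14, 2014.

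\end{thebibliography}

\end{document}
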